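# The Miwa product formulas for matrix orthogonal Laurent polynomials, from one linear system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ariznabarreta and Mañas expressed the matrix CMV Laurent polynomials of a quasi-definite measure on the unit circle as ordered products of Miwa-shifted and unshifted quasi-norms. We prove all eight of their formulas by solving one linear system and subtracting its consecutive equations. The proof uses no recursion relations, Christoffel–Darboux kernels, connection formulas or quasideterminant identities. It also shows exactly where the products are defined.

## 1. The theorem

The result in question is the final theorem of [1] (§3.3, Theorem 6 of the arXiv version).

All blocks are complex $m\times m$ matrices, and indices start at $0$. For a block matrix $G$, let $G^{[n]}$ be its leading section of $n\times n$ blocks. If $G^{[n]}$ is invertible, the $n$-th *pivot* of $G$ is
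$$
h_n=d-r\,(G^{[n]})^{-1}c,\qquad\text{where}\quad G^{[n+1]}=\begin{pmatrix}G^{[n]}&c\\ r&d\end{pmatrix}. \tag{1}
$$
In particular $h_0=G_{00}$. We have $\det G^{[n+1]}=\det G^{[n]}\det h_n$. We call $G$ *quasi-definite* if all its leading sections are invertible. Its pivots are then invertible too.

**The Laurent polynomials.** Let $\mu$ be a matrix measure on the unit circle, not necessarily Hermitian or positive, and put
$$
s_k=\oint u^k\,\frac{d\mu(u)}{iu},\qquad (e_0,e_1,e_2,\dots)=(0,-1,1,-2,2,\dots),\qquad \chi(z)=\operatorname{col}(z^{e_j}I)_{j\ge0}.
$$
The CMV moment matrices are
$$
g^L=(s_{e_i-e_j}),\qquad g^R=(s_{e_j-e_i}).
$$
As in [1], the only hypothesis is that both are quasi-definite. Write
$$
g^L=S_1^{-1}S_2,\qquad g^R=Z_2Z_1^{-1},
$$
with $S_1,Z_2$ block lower unitriangular and $S_2,Z_1$ block upper triangular. The Laurent polynomials $\varphi^L_{1,n},\varphi^L_{2,n},\varphi^R_{1,n},\varphi^R_{2,n}$ are, respectively, the $n$-th blocks of
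$$
S_1\chi(z),\qquad (S_2^{-1})^\dagger\chi(z),\qquad \chi(z)^\top Z_1,\qquad \chi(z)^\top(Z_2^{-1})^\dagger .
$$
We abbreviate $f^\sharp(z)=f(\bar z^{-1})^\dagger$.

**The quasi-norms.** The quasi-norms $h_n^L$ and $h_n^R$ are the pivots of the Toeplitz matrices
$$
T^L=(s_{i-j}),\qquad T^R=(s_{j-i}).
$$
We check in §3 that these matrices are quasi-definite, and that this agrees with the definition in [1] by Szegő polynomials.

**The Miwa shifts.** The shift $\mathfrak M^\pm_w$ multiplies $d\mu(u)$ by $1-wu^{\pm1}$. For $z\neq0$ and $H=L,R$, put
$$
h_n^{H,+}=\mathfrak M^+_{1/z}(h^H_n),\qquad h_n^{H,-}=\mathfrak M^-_{z}(h^H_n).
$$
Thus $h_n^{H,\pm}$ is the $n$-th pivot of $T^H$ after the substitution
$$
s_k\longmapsto s_k-z^{\mp1}s_{k\pm1}. \tag{2}
$$
Define the ordered products
$$
\begin{aligned}
A_n^{H,\pm}&=\big[h_{n-1}^{H,\pm}(h_{n-1}^H)^{-1}\big]\cdots\big[h_0^{H,\pm}(h_0^H)^{-1}\big],\\
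B_n^{H,\pm}&=\big[(h_0^H)^{-1}h_0^{H,\pm}\big]\cdots\big[(h_{n-1}^H)^{-1}h_{n-1}^{H,\pm}\big],
\end{aligned}
$$
with empty products equal to $I$.

**Theorem** (Ariznabarreta–Mañas). *For every $l\ge0$,*
$$
\begin{aligned}
\varphi^L_{1,2l}(z)&=z^{l}A^{L,+}_{2l},
&\varphi^L_{1,2l+1}(z)&=z^{-l-1}A^{R,-}_{2l+1},\\
(\varphi^L_{2,2l})^\sharp(z)&=z^{-l}B^{L,-}_{2l}(h^L_{2l})^{-1},\qquad
&(\varphi^L_{2,2l+1})^\sharp(z)&=z^{l+1}B^{R,+}_{2l+1}(h^R_{2l+1})^{-1},\\
\varphi^R_{1,2l}(z)&=z^{l}B^{R,+}_{2l}(h^R_{2l})^{-1},
&\varphi^R_{1,2l+1}(z)&=z^{-l-1}B^{L,-}_{2l+1}(h^L_{2l+1})^{-1},\\
(\varphi^R_{2,2l})^\sharp(z)&=z^{-l}A^{R,-}_{2l},
&(\varphi^R_{2,2l+1})^\sharp(z)&=z^{l+1}A^{L,+}_{2l+1}.
\end{aligned}
$$
*Each formula holds at every $z\ne0$ at which the shifted quasi-norms appearing in it are defined.*

This excludes only finitely many $z$ for each formula (§4.1), so the formulas are also identities of rational functions. In the arXiv text of [1], the inverse on $h^L_{2l-1}$ is missing, by a misprint, from the formula for $(\varphi^L_{2,2l})^\sharp$.

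## 2. Earlier proofs, and what is new

**The original proof.** The argument in [1] has five stages:

1. Compute the dressed shift and intertwining operators, and the resulting recursion relations.
2. Deduce the Christoffel–Darboux formulas.
3. Relate the shifted and unshifted Christoffel–Darboux kernels.
4. Combine stages 2 and 3 and integrate, obtaining eight relations that couple the families in pairs.
5. Iterate these relations.

I know of no other published proof of the theorem as stated. For $m=1$ the products telescope to ratios of determinants, and multilinearity suffices [2]. That argument does not give the ordered products for $m>1$.

**The shortest known method for formulas of this kind.** Later work uses a connection matrix, also called a resolvent. See [3] for multivariate polynomials and [4] for matrix polynomials on the real line and the non-Abelian Toda hierarchy.

One factorizes both the original and the perturbed moment matrix, and forms a quotient of their triangular factors. Computing this quotient in two ways shows that it is bidiagonal and identifies its entries. In our normalization, this gives the Christoffel formula
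$$
(u-\zeta)\widetilde P_n(u)=P_{n+1}(u)-\zeta\,\tilde h_nh_n^{-1}P_n(u),
$$
which one then evaluates at $u=\zeta$. Related noncommutative identities can be obtained from Sylvester's identity and the homological relations for quasideterminants [6].

In the CMV order, the connection matrix of a Miwa shift has three nonzero diagonals rather than two [1, §3.3]. The CMV Christoffel formulas of [5] require a perturbation with equal positive and negative degrees, which excludes $1-wu^{\pm1}$.

**What is new.** The contribution is the proof, which rests on two observations.

* The one-step identity $P_{n+1}(\zeta)=\zeta\tilde h_nh_n^{-1}P_n(\zeta)$ needs no Christoffel formula. A single vector solves both an unshifted and a shifted linear system, and the identity compares the two resulting equations for its last entry.
* If one fixes $n$ and sorts the CMV exponents *before* iterating, the families are never coupled. All eight formulas become that one identity or its transpose.

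This removes stages 1–4 of the original proof. One could also combine the sorting with the connection-matrix method. Compared with that shorter route, we still avoid the factorization of the perturbed matrix, the connection matrix, its band structure and the connection formula. Only the definition (1) of a pivot is used in their place.

The one-step identity itself is known, as explained above. So is the correspondence between CMV and Szegő polynomials [7, 1] that the sorting expresses. Subtracting consecutive rows is the classical device of the scalar determinant proof, and isolating the last unknown is the simplest case of the noncommutative Cramer rule [8]. Everything we use is proved below.

## 3. The proof

### Notation

For $G$ partitioned as in (1), set
$$
p_n=\big(-r(G^{[n]})^{-1},\ I\big),\qquad q_n=\begin{pmatrix}-(G^{[n]})^{-1}c\\ I\end{pmatrix}.
$$
These are the unique block row and block column that end in $I$ and satisfy
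$$
p_nG^{[n+1]}=(0,\dots,0,h_n),\qquad G^{[n+1]}q_n=\operatorname{col}(0,\dots,0,h_n). \tag{3}
$$
The $n$ zeros already determine them. Let $v(\zeta)=\operatorname{col}(I,\zeta I,\zeta^2I,\dots)$, and define the monic polynomials
$$
P_n(\zeta)=p_n\,v(\zeta),\qquad Q_n(\zeta)=v(\zeta)^\top q_n .
$$
Here and below, $v$ and $\chi$ are truncated to the length required. When $G=T^H$ we write $P_n^H$ and $Q_n^H$.

For $P_n^L$ and $Q_n^R$, equations (3) say that
$$
\oint P^L_n(u)\frac{d\mu(u)}{iu}u^{-j}=\delta_{jn}h^L_n,\qquad \oint u^{-j}\frac{d\mu(u)}{iu}Q^R_n(u)=\delta_{jn}h_n^R\qquad(0\le j\le n).
$$
So these are the Szegő polynomials $P^L_{1,n}$ and $P^R_{1,n}$ of [1], and the pivots $h_n^H$ are the quasi-norms defined there.

### Step 1. One linear system

**Lemma.** *Let $G$ be any quasi-definite block matrix, let $\zeta\neq0$, and put $\widetilde G_{ij}=G_{ij}-\zeta^{-1}G_{i+1,j}$. If the pivot $\tilde h_n$ of $\widetilde G$ is defined, then*
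$$
P_{n+1}(\zeta)=\zeta\,\tilde h_n\,h_n^{-1}P_n(\zeta).
$$

*Proof.* Let $x=\operatorname{col}(x_0,\dots,x_n)$ solve
$$
G^{[n+1]}x=v(\zeta). \tag{4}
$$
Thus $\sum_{j\le n}G_{ij}x_j=\zeta^iI$ for $i\le n$. For $i=n+1$ this sum equals $\zeta^{n+1}I-P_{n+1}(\zeta)$, by the definition of $P_{n+1}$. Subtracting from each equation $\zeta^{-1}$ times the next gives
$$
\widetilde G^{[n+1]}x=\operatorname{col}\big(0,\dots,0,\ \zeta^{-1}P_{n+1}(\zeta)\big). \tag{5}
$$
Multiply (4) on the left by $p_n$, and (5) by the corresponding row for $\widetilde G$. By (3),
$$
h_nx_n=P_n(\zeta),\qquad \tilde h_nx_n=\zeta^{-1}P_{n+1}(\zeta).
$$
Eliminating $x_n$ proves the claim. ∎

Since $P_0=I$, iteration gives
$$
P_n(\zeta)=\zeta^n\,[\tilde h_{n-1}h_{n-1}^{-1}]\cdots[\tilde h_0h_0^{-1}]. \tag{6}
$$
Ordinary transposition of $G$ transposes its pivots and replaces $P_n$ by $Q_n^\top$. Hence also
$$
Q_n(\zeta)=\zeta^n\,[h_0^{-1}\hat h_0]\cdots[h_{n-1}^{-1}\hat h_{n-1}], \tag{7}
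$$
where the $\hat h_k$ are the pivots of $\widehat G_{ij}=G_{ij}-\zeta^{-1}G_{i,j+1}$.

### Step 2. Sorting the exponents

Suppose $G=S^{-1}U$, with $S$ lower unitriangular and $U$ upper triangular. Compare $SG=U$ and $GU^{-1}=S^{-1}$ with (3). Apart from trailing zeros, row $n$ of $S$ is $p_n$, and column $n$ of $U^{-1}$ is $q_nh_n^{-1}$. The definitions in §1 therefore read
$$
\begin{aligned}
\varphi^L_{1,n}(z)&=p_n\chi(z),&(\varphi^L_{2,n})^\sharp(z)&=\chi(1/z)^\top q_nh_n^{-1}&&\text{for }G=g^L,\\
\varphi^R_{1,n}(z)&=\chi(z)^\top q_nh_n^{-1},\quad&(\varphi^R_{2,n})^\sharp(z)&=p_n\chi(1/z)&&\text{for }G=g^R.
\end{aligned} \tag{8}
$$
These expressions are unchanged if the indices $0,\dots,n-1$ are permuted simultaneously in $\chi$ and in the rows and columns of $G^{[n+1]}$. So we may reorder $e_0,\dots,e_n$, provided that $e_n$ stays last.

* If $n=2l$, use the order $-l,\dots,l$. The sections of $(g^L,g^R)$ become those of $(T^L,T^R)$, and $\chi(z)$ becomes $z^{-l}v(z)$.
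* If $n=2l+1$, use the order $l,l-1,\dots,-l-1$. The sections of $(g^L,g^R)$ become those of $(T^R,T^L)$, and $\chi(z)$ becomes $z^{l}v(1/z)$.

In particular, $T^L$ and $T^R$ are quasi-definite, and (8) becomes the following table.

| | $n=2l$ | $n=2l+1$ |
|---|---|---|
| $\varphi^L_{1,n}(z)$ | $z^{-l}P_n^L(z)$ | $z^{l}P_n^R(1/z)$ |
| $(\varphi^L_{2,n})^\sharp(z)$ | $z^{l}Q_n^L(1/z)(h_n^L)^{-1}$ | $z^{-l}Q_n^R(z)(h_n^R)^{-1}$ |
| $\varphi^R_{1,n}(z)$ | $z^{-l}Q_n^R(z)(h_n^R)^{-1}$ | $z^{l}Q_n^L(1/z)(h_n^L)^{-1}$ |
| $(\varphi^R_{2,n})^\sharp(z)$ | $z^{l}P_n^R(1/z)$ | $z^{-l}P_n^L(z)$ |

At $\zeta=z$, the matrices $\widetilde{T^L}$ and $\widehat{T^R}$ are given by the substitution (2) for the $+$ shift. At $\zeta=1/z$, the matrices $\widetilde{T^R}$ and $\widehat{T^L}$ are given by (2) for the $-$ shift. So (6) and (7) say
$$
P^L_n(z)=z^nA_n^{L,+},\quad Q^R_n(z)=z^nB_n^{R,+},\quad P^R_n(1/z)=z^{-n}A_n^{R,-},\quad Q^L_n(1/z)=z^{-n}B_n^{L,-}.
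$$
Inserting these in the table gives the eight formulas of the Theorem. ∎

## 4. Complements

Nothing in this section is needed for the proof above.

### 4.1. Where the products are defined

For large $|\zeta|$, the sections $\widetilde G^{[1]},\dots,\widetilde G^{[n]}$ are invertible. Taking determinants in (6) then gives the Heine-type formula
$$
\det\widetilde G^{[n]}=\zeta^{-mn}\det P_n(\zeta)\,\det G^{[n]}.
$$
Both sides are polynomials in $1/\zeta$, so this holds for every $\zeta\ne0$.

Consequently the product (6) is defined exactly when $\det P_k(\zeta)\neq0$ for $1\le k\le n-1$. The same holds for (7), with $Q_k$ in place of $P_k$. These determinants have degree $mk$, so each formula of index $n$ has at most $mn(n-1)/2$ exceptional points in $\mathbb C\setminus\{0\}$. They are removable singularities of the product, because the left side is a Laurent polynomial. The shifted measure need not be quasi-definite in all orders.

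### 4.2. Matrix Miwa parameters

The proof of the Lemma never commutes $\zeta$ past a block. It therefore remains valid when $\zeta$ is an invertible matrix $W$, with the powers of $W$ written to the right of the coefficients. With this convention, Step 2 gives, for example,
$$
\varphi^L_{1,2l}(W)=\big[W\tilde h_{2l-1}(h^L_{2l-1})^{-1}\big]\cdots\big[W\tilde h_0(h_0^L)^{-1}\big]\,W^{-l},
$$
whenever the left quasi-norms $\tilde h_0,\dots,\tilde h_{2l-1}$ of $(I-uW^{-1})\,d\mu(u)$ are defined. The product formulas in [1] are stated only for scalar parameters.

### 4.3. The kernel identities

The same linear system also yields the relations between shifted and unshifted kernels, which form stage 3 of the original proof.

For scalars $a,b$, put $K_n(a,b)=v(a)^\top(G^{[n]})^{-1}v(b)$. Let $w$ be any $m\times m$ matrix. In this subsection, tildes and hats refer to
$$
\widetilde G_{ij}=G_{ij}-wG_{i+1,j},\qquad \widehat G_{ij}=G_{ij}-G_{i,j+1}w .
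$$
If $\widetilde G^{[n]}$, respectively $\widehat G^{[n]}$, is invertible, then
$$
\begin{aligned}
K_{n+1}(a,b)&=\widetilde K_n(a,b)(I-wb)+\widetilde Q_n(a)\,h_n^{-1}P_n(b),\\
K_{n+1}(a,b)&=(I-wa)\widehat K_n(a,b)+Q_n(a)\,h_n^{-1}\widehat P_n(b).
\end{aligned} \tag{9}
$$

*Proof.* Solve $G^{[n+1]}x=v(b)$, so that $x_n=h_n^{-1}P_n(b)$. The first $n$ blocks of $\widetilde G^{[n+1]}x$ form $v(b)(I-wb)$. By (3), this remains true when $x$ is replaced by $x-\tilde q_nx_n$, whose last block is zero. The first $n$ blocks of $x-\tilde q_nx_n$ therefore form $(\widetilde G^{[n]})^{-1}v(b)(I-wb)$. Multiplying by $v(a)^\top$ gives the first identity. The second follows by transposition. ∎

The kernels of [1] are
$$
\begin{aligned}
K^{L,[n]}(z,u)&=\sum_{k<n}\varphi^L_{2,k}(z)^\dagger\varphi^L_{1,k}(u)=\chi(\bar z)^\top\big((g^L)^{[n]}\big)^{-1}\chi(u),\\
K^{R,[n]}(z,u)&=\sum_{k<n}\varphi^R_{1,k}(z)\varphi^R_{2,k}(u)^\dagger=\chi(z)^\top\big((g^R)^{[n]}\big)^{-1}\chi(\bar u).
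\end{aligned}
$$
The permutation in Step 2 sorts the sections of orders $n$ and $n+1$ simultaneously. Put $\varepsilon=(-1)^n$. Apply (9) to the resulting Toeplitz matrix, with $(a,b)=(\bar z^{\varepsilon},u^{\varepsilon})$ for $K^L$ and $(a,b)=(z^{\varepsilon},\bar u^{\varepsilon})$ for $K^R$, and multiply by $(ab)^{-\lfloor n/2\rfloor}$.

The two identities, two kernels and two parities give the eight relations of [1, Theorem 5]. In the fourth of them, $h^L_{2l}$ in the arXiv text should read $h^R_{2l}$.
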